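\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Mean-field critical percolation on regular graphs\\ of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bond percolation near $p_c=\frac1{d-1}$ on $d$-regular graphs with $n$ vertices, where $d\ge3$ may depend on $n$ in any way. On \emph{every} such graph, the largest critical component exceeds $An^{2/3}$ with probability at most $Ce^{-cA^3}$, and for $A=o(n^{1/3})$ we obtain the optimal constant in the exponent.

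We also give a deterministic condition on closed non-backtracking walks, requiring no transitivity, under which the component sizes in the critical window have the Brownian scaling limit, and the largest component has its mean-field size on both sides of the window. Almost all $d$-regular graphs satisfy the condition, for every $3\le d\le n-1$, and for them we also determine the smaller supercritical components. This proves three conjectures of Nachmias and Peres.
\end{abstract}

\section{Introduction}

Let $G$ be a simple $d$-regular graph on $n$ vertices, $d\ge3$, and let $G_p$ be obtained by keeping each edge of $G$ independently with probability $p$. We list the components of $G_p$ by decreasing size as $\C_1,\C_2,\dots$. When $G$ is uniformly random we write $G(n,d,p)$ for $G_p$.

The case $d=n-1$ is the Erd\H{o}s--R\'enyi graph. Its scaling window was identified by Bollob\'as \cite{B} and \L uczak \cite{L}, and Aldous \cite{A} found the limit law of the component sizes inside it. For fixed $d$, the phase transition of $G(n,d,p)$ is at $p_c=\frac1{d-1}$ \cite{ABS}, and Nachmias and Peres \cite{NP} (see also Pittel \cite{P}) showed that the Erd\H{o}s--R\'enyi picture persists below, inside and above the window. They closed with three conjectures: that a tail bound $e^{-cA^3}$ holds on every regular graph; that their limit law is quenched, that is, valid for most individual graphs; and that mean-field behavior holds for every degree sequence $d(n)$.

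Joos and Perarnau \cite{JP} proved that $|\C_1|$ is of order $n^{2/3}$ in the window of $G(n,d,p)$ for all $d$. They did not obtain a limit law, and they left open the asymptotics outside the window. Among deterministic graphs, Nachmias \cite{N} obtained the order $n^{2/3}$ for transitive graphs under a condition on the non-backtracking walk. For a class of transitive graphs with $d\to\infty$, which includes the hypercube, van der Hofstad and Nachmias \cite{HN} found the size of the barely supercritical giant, and Blanc-Renaudie, Broutin and Nachmias \cite{BBN} proved the scaling limit.

In this paper we prove the three conjectures, mainly by way of results on deterministic graphs of arbitrary degree. The first theorem makes no assumption on the graph. The bound of \cite[Proposition 1]{NP} in this generality is $O(A^{-3/2})$.

\begin{thm}\label{general}{\bf [General upper bound]}
There are absolute constants $c,C>0$ such that for every $d$-regular graph on $n$ vertices with $d\ge3$, every $p=\frac{1+\lambda n^{-1/3}}{d-1}\in[0,1]$ and every $A>0$ the following hold.
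\begin{enumerate}
\item[(i)] If $\lambda\ge0$, then $\prob(|\C_1|\ge An^{2/3})$ is at most
$$C\exp\Big(-\frac{(d-1)A}{2(d-2)}\Big[\big(1-CA^{1/4}n^{-1/12}\big)\frac{(d-2)A}{2d}-\lambda\Big]_+^2\Big).$$
\item[(ii)] If $A\ge C\lambda$, then $\prob(|\C_1|\ge An^{2/3})\le Ce^{-cA^3}$.
\end{enumerate}
\end{thm}

At $\lambda=0$ and for $A=o(n^{1/3})$, the exponent in (i) is $(1-o(1))\frac{(d-1)(d-2)}{8d^2}A^3$. This is optimal. De Ambroggio and Roberts \cite{DR} proved that for $G(n,d,p_c)$ with $d$ fixed and $A_0\le A=o(n^{1/30})$, the probability is of order $A^{-3/2}\exp(-\frac{(d-1)(d-2)}{8d^2}A^3)$.

To state the remaining results, write $e^-$, $e^+$ and $\bar e$ for the tail, head and reversal of a directed edge $e$. The non-backtracking walk has transition matrix
$$P(e,f)=\tfrac1{d-1}\mathbf 1\{f^-=e^+,\ f\ne\bar e\}.$$
Consider a sequence of $d(n)$-regular graphs $G_n$ on $n$ vertices, with $d(n)\ge3$ arbitrary. Our condition is
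\begin{equation}\label{MF}
\limsup_{n\to\infty}\ n^{-2/3}\sum_{1\le t\le n^{1/3}}t\,\tr P^t\ \le\ \frac12 .\tag{MF}
\end{equation}
The value $1/2$ is the contribution of the trivial eigenvalue, and no sequence has a smaller one. For transitive graphs, the condition of \cite{N} amounts to finiteness of the left side. Finiteness is not enough for the theorems below: two disjoint copies of $K_{n/2}$ have the value $1$ and two giant components. We check in Section~\ref{analysis} that (\ref{MF}) holds for expanders of fixed degree and girth at least $(\frac23+\eta)\log_{d-1}n$, such as the bipartite Ramanujan graphs of \cite{LPS}, and for all expanders with $d\ge n^{1/3+\eta}$.

Let $B$ be standard Brownian motion. For $d\in\{3,4,\dots\}\cup\{\infty\}$, with the fractions read as limits when $d=\infty$, put
$$B^\lambda(s)=\sqrt{\tfrac{d-2}{d-1}}\,B(s)+\lambda s-\tfrac{d-2}{2d}s^2 .$$
Let $|\gamma_1|\ge|\gamma_2|\ge\dots$ be the lengths of its excursions above its running minimum.

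\begin{thm}\label{window}{\bf [Limiting distribution]}
Assume (\ref{MF}) and $d(n)\to d\in[3,\infty]$. Fix $\lambda\in\mathbb R$ and let $p=\frac{1+\lambda n^{-1/3}}{d(n)-1}$. Then $n^{-2/3}(|\C_j|)_{j\ge1}$ converges in distribution to $(|\gamma_j|)_{j\ge1}$ in $\ell^2$.
\end{thm}

Outside the window we take $p=\frac{1+\eps}{d-1}$, where $d=d(n)$, $\eps=\eps(n)\to0$ and $\Lambda:=|\eps|^3n\to\infty$. Set
$$\psi=\frac{2(d-2)}{d-1}\,\eps^{-2}\log\Lambda,\qquad \theta=\frac{2d}{d-2}\,\eps .$$

\begin{thm}\label{below}{\bf [Below the critical window]}
Assume (\ref{MF}) and $\eps<0$. Then $|\C_\ell|/\psi\to1$ in probability for each fixed $\ell\ge1$.
\end{thm}

\begin{thm}\label{above}{\bf [Above the critical window]}
Assume (\ref{MF}) and $\eps>0$. Then $|\C_1|/(\theta n)\to1$ and $|\C_2|/(\eps n)\to0$ in probability. For fixed $\ell\ge2$ and $\eta>0$ we have $\prob(|\C_\ell|\ge(1-\eta)\psi)\to1$.
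\end{thm}

\begin{thm}\label{random}{\bf [Random regular graphs]}
Let $3\le d(n)\le n-1$ with $nd(n)$ even. There are sets $\mathcal G_n$, containing a fraction $1-o(1)$ of the $d(n)$-regular graphs on $n$ labelled vertices, such that every sequence $G_n\in\mathcal G_n$ satisfies (\ref{MF}). Hence Theorems \ref{window}--\ref{above} hold for $G(n,d,p)$, both averaged over the graph and quenched. Moreover, in $G(n,d,p)$ above the window, $|\C_\ell|/\psi\to1$ in probability for each fixed $\ell\ge2$.
\end{thm}

As in \cite{NP}, we explore one edge at a time and use martingales. From \cite{N} we take the coupling with the covering tree, and the idea of bounding the expected number of collisions by counting closed non-backtracking walks. The main new ingredient is a \emph{lower} bound on the number of collisions that holds on every graph and matches the count on a random one. It gives Theorem~\ref{general}. Under (\ref{MF}) it meets the upper bound in expectation, and this gives Theorem~\ref{window}.

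Section~\ref{explore} describes the exploration, and Section~\ref{secgeneral} proves Theorem~\ref{general}. Section~\ref{analysis} analyzes the exploration under (\ref{MF}). Theorems \ref{window}--\ref{random} are proved in Sections \ref{secwindow}--\ref{secrandom}, and Section~\ref{remarks} lists what remains open.

Throughout we write
$$q=d-1,\qquad r=n^{1/3},\qquad p=\frac{1+\eps}q,\qquad \sigma^2=1-\frac1q\in[\tfrac12,1).$$
Constants $c,C$ may change from line to line and never depend on $n$, $d$ or $G$. We write $O_P$ and $o_P$ for bounds in probability, and ``whp'' for ``with probability tending to one''.

\section{The exploration process}\label{explore}

Let $x_1,x_2,\dots$ be independent uniform vertices, called \emph{seeds}. A \emph{particle} of tree $i$ and generation $j\ge0$ is a non-backtracking path $u=(e_0,\dots,e_j)$ with $e_0^-=x_i$. Its \emph{position} is $e(u)=e_j$, and its children are its $q$ one-step extensions. Each particle is \emph{open} independently with probability $p$, and otherwise \emph{closed}. It is \emph{alive} if all its strict ancestors are open. Two distinct particles are \emph{unrelated} if neither is an ancestor of the other.

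The \emph{nodes} of the tree $\T_i$ are a root, located at $x_i$, and the open alive particles of tree $i$. Such a particle $u$ of generation $j$ has depth $j+1$ and is located at $e(u)^+$. Thus $\T_i$ is a copy of the percolation cluster $\T$ of the root in the $d$-regular tree.

The exploration keeps a set $S$ of discovered vertices and a first-in first-out queue. Whenever the queue is empty, we take the next seed outside $S$, add it to $S$, and queue its $d$ particles of generation $0$. At step $t$ we remove the first particle $u_t$ from the queue. Put $f_t=e(u_t)$, and let $\xi_t$ be the indicator that $u_t$ is open.
\begin{itemize}
\item If $f_t^+\in S$, the particle is \emph{void} and is discarded.
\item Otherwise the edge $f_t$ is \emph{tested}: it is put in $G_p$ if and only if $\xi_t=1$. In that case $f_t^+$ joins $S$ and the children of $u_t$ are queued, in a fixed order.
\end{itemize}
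No edge is tested twice. We give untested edges fresh independent states, so $G_p$ has the right law and is independent of the seeds. Components are explored one by one in size-biased order. A component with $k$ vertices takes exactly $qk+1$ steps, so the process runs for more than $qn$ steps. The component of a given vertex is stochastically smaller than $\T$.

Let $S_t$, $\A_t$ and $\F_t$ be the discovered set, the queue and the history after step $t$, including any refilling of the queue. Let $J_t$ be the number of components started, $Y_t=|\A_t|$, and $v_t$ the indicator that $u_t$ is void. Put $D_t=\sum_{s\le t}v_s$ and $\zeta_t=q\xi_t-1$. Both $u_t$ and $v_t$ are $\F_{t-1}$-measurable, while $\zeta_t$ is independent of $\F_{t-1}$ and has mean $\eps$. Counting particles gives
\begin{equation}\label{count}
Y_t+D_t=dJ_t+\sum_{s\le t}(1-v_s)\zeta_s .
\end{equation}

\begin{lemma}\label{partner}
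Each directed edge is the position of at most one particle that is ever queued. If $u$ is void, then $\overline{e(u)}$ is the position of a particle $u'$, its \emph{partner}, that was queued before $u$ was removed. The partner is unrelated to $u$. If it was removed before $u$ was queued, then it was tested and closed.
\end{lemma}

\pf{Proof.} When a vertex is discovered, one particle is queued on each edge out of it, except the reversal of the edge through which it was discovered. This gives the first two claims. The partner does not discover its head $e(u)^-$, since then $u$ would not be queued. So neither $u$ nor $u'$ has queued children, and they are unrelated. Finally, before $u$ is queued the head of $u'$ is undiscovered, so $u'$ cannot be void. \qed

We need some standard facts about $\T$, uniformly in $d$.

\begin{lemma}\label{tree}
\begin{enumerate}
\item[(i)] If $\eps=0$, then $cj^{-3/2}\le\prob(|\T|=j)\le Cj^{-3/2}$, and $\T$ reaches depth $h$ with probability at most $C/h$.
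\item[(ii)] For small $|\eps|$, the probability of any given tree with $j$ nodes is its critical probability multiplied by
$$(1+\eps)^{j-1}\Big(1-\frac{\eps}{d-2}\Big)^{(d-2)j+2}=\exp\Big(-(1+O(|\eps|))\frac{\eps^2j}{2\sigma^2}+O(|\eps|)\Big).$$
\item[(iii)] For small $\eps>0$ we have $\prob(|\T|\ge k)\le(1+O(\eps))\theta+Ck^{-1/2}$.
\end{enumerate}
\end{lemma}

\pf{Proof.} A given tree with $j$ nodes has probability $p^{j-1}(1-p)^{(d-2)j+2}$, which gives (ii). By the hitting time theorem, $\prob(|\T|=j)=\frac d{qj+1}\prob(\mathrm{Bin}(qj+1,p)=j-1)$, and Stirling's formula gives the first part of (i). The probability $\pi_h$ that a non-root node has a descendant $h$ levels below it satisfies $\pi_{h+1}=1-(1-p\pi_h)^q$. At $\eps=0$ this is at most $\pi_h-\pi_h^2/6$, so $\pi_h\le6/h$. For $\eps>0$ the positive fixed point is $(1+O(\eps))2\eps/\sigma^2$. Hence $\prob(|\T|=\infty)=(1+O(\eps))\theta$, and (iii) follows from (i) and (ii). \qed

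\section{Proof of the general upper bound}\label{secgeneral}

For a vertex set $S$, let $\partial S$ be the set of directed edges from $S$ to its complement. For the non-backtracking walk $(e_j)_{j\ge0}$ let $\tau_S=\min\{j\ge0:e_j^+\in S\}$. Given $\kappa\in(0,1)$, define
$$H_S(e)=\E\big[(1-\kappa)^{\tau_S}\mid e_0=e\big].$$
This is increasing in $S$. It equals $1$ if $e^+\in S$, and $(1-\kappa)(PH_S)(e)$ otherwise.

The first lemma says that, on any graph, a walk leaving $S$ returns to it at least at the mean-field rate. Its proof applies Cauchy--Schwarz to non-backtracking paths, in the spirit of Moore-type bounds.

\begin{lemma}\label{returns}
If $b=|\partial S|>0$ and $\beta=b/(dn)$, then
$$\kappa\sum_{e\in\partial S}H_S(e)\ \ge\ \frac{b^2}{dn}\Big(1-\frac{2\beta}\kappa-\frac{2\kappa}{\sqrt\beta}\Big).$$
\end{lemma}

\pf{Proof.} An \emph{excursion} is a non-backtracking path $(e_0,\dots,e_t)$, $t\ge1$, whose first and last vertices are in $S$ and whose other vertices are not. Give it weight $(z/q)^t$, where $0<z<1$. The total weight is $\Phi(z)=\sum_{f\in\partial S}\E[z^{\tau_S}\mid e_0=f]$. Put
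$$m(e)=\sum_{f\in\partial S}\sum_{j\ge0}z^j\,\prob(e_j=e,\ \tau_S>j\mid e_0=f),\qquad M(y)=\sum_{e^+=y}m(e).$$
Then $\sum_yM(y)=(b-\Phi(z))/(1-z)$.

Cutting an excursion at one of its $t$ inner vertices produces two paths from $S$ that arrive at that vertex along different edges. Therefore, with $\|m\|^2=\sum_em(e)^2$,
$$\sum_yM(y)^2-\|m\|^2=q\Phi'(z).$$
We have $m=1$ on $\partial S$, and $m(e)=0$ if $e^+\in S$. If both ends of $e$ are outside $S$, then $m(e)=\frac zq(M(e^-)-m(\bar e))$. Hence
$$\|m\|^2\le b+q^{-2}\sum_y\sum_{e^+=y}(M(y)-m(e))^2=b+q^{-2}\Big((q-1)\sum_yM(y)^2+\|m\|^2\Big).$$
Substituting the previous identity gives $\|m\|^2\le2b+\Phi'(z)$, and so $\sum_yM(y)^2\le2b+d\Phi'(z)$. By Cauchy--Schwarz, $\phi=\Phi/b$ satisfies
$$\phi'(z)\ge\beta\,\frac{(1-\phi(z))^2}{(1-z)^2}-1 .$$

The lemma is trivial if $\kappa\ge\sqrt\beta$. Otherwise integrate over $[1-\sqrt\beta,1-\kappa]$. Since $\phi$ is increasing with values in $[0,1]$, the number $x=\phi(1-\kappa)$ satisfies
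$$x\ge\beta(1-x)^2\Big(\frac1\kappa-\frac1{\sqrt\beta}\Big)-\sqrt\beta\ge(1-2x)\frac\beta\kappa-2\sqrt\beta .$$
Whether or not $x\le\beta/\kappa$, it follows that $x\ge\beta/\kappa-2(\beta/\kappa)^2-2\sqrt\beta$. Multiply by $\kappa b$. \qed

We now follow $H$ along the exploration. Define
$$g_t=(1-v_t)(PH_{S_{t-1}})(f_t),\qquad Q_t=\sum_{u\in\A_t}H_{S_t}(e(u)),\qquad \Delta_t=\frac{\sigma^2t^2}{2dn}.$$
Here $g_t\in[0,1]$ is $\F_{t-1}$-measurable and $Q_t\le Y_t$. We will see that $\Delta_t$ is the mean-field value of $D_t$.

\begin{lemma}\label{pathwise}
On every $d$-regular graph, for $1\le t\le qn$,
\begin{equation}\label{potential}
D_t+Q_t\ge\sum_{s\le t}g_s\zeta_s+\kappa\sum_{s\le t}g_s .
\end{equation}
If also $\kappa\le1/8$ and $Y_t+D_t\le\kappa t$, then with $\delta=t/(dn)$,
\begin{equation}\label{key}
D_t+Q_t\ge\Big(1-\frac{C\delta}\kappa-\frac{C\kappa}{\sqrt\delta}\Big)\Delta_t-2\kappa Y_t+\Big(1+\frac\kappa{q-1}\Big)\sum_{s\le t}g_s\zeta_s .
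\end{equation}
\end{lemma}

\pf{Proof.} Removing $u_s$ lowers $Q$ by $H_{S_{s-1}}(f_s)=v_s+(1-\kappa)g_s$. Its children, if queued, raise $Q$ by at least $qg_s$. Enlarging $S$ and refilling the queue cannot lower $Q$. So $Q_s-Q_{s-1}\ge-v_s+g_s\zeta_s+\kappa g_s$, which gives (\ref{potential}).

Next consider the excursions from $S_t$, weighted with $z=1-\kappa$. Each has two \emph{ends} in $\partial S_t$: its first edge and its reversed last edge. An edge of $\partial S_t$ is either the position of a particle in $\A_t$, or was tested and closed. Excursions with an end of the first kind have total weight at most $2Y_t$. Any other excursion, after reversal if necessary, starts with an edge $f_s$ tested no earlier than its other end. It then first hits $S_{s-1}$ at its last vertex, so its weight is counted in $H_{S_{s-1}}(f_s)\le g_s$. Also $\xi_s=0$. Thus
$$\sum_{s\le t}(1-\xi_s)g_s\ge\frac12\sum_{e\in\partial S_t}H_{S_t}(e)-Y_t .$$
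Since $1=(1-\xi_s)/\sigma^2+\zeta_s/(q-1)$, we obtain
\begin{equation}\label{energy}
\kappa\sum_{s\le t}g_s\ge\frac\kappa{2\sigma^2}\sum_{e\in\partial S_t}H_{S_t}(e)-2\kappa Y_t+\frac\kappa{q-1}\sum_{s\le t}g_s\zeta_s .
\end{equation}

It remains to estimate $b=|\partial S_t|$. So far $t+Y_t$ particles have been queued, and at most $(t+Y_t)/q$ of them discovered a vertex. The others with head in $S_t$ come in opposite pairs, and each pair contains a void particle or a member of $\A_t$. Hence
$$(\sigma^2-2\kappa)t\le\sigma^2(t+Y_t)-2(D_t+Y_t)\le b\le t+Y_t\le2t .$$
In particular $b\ge(1-4\kappa)\sigma^2t$ and $\delta/4\le b/(dn)\le2\delta$. Lemma~\ref{returns}, (\ref{potential}) and (\ref{energy}) now give (\ref{key}). \qed

\pf{Proof of Theorem \ref{general}.} Let $k=An^{2/3}$ and $\alpha=k/n$. Part (i) states that
$$\prob(|\C_1|\ge k)\le C\exp\Big(-\frac k{2\sigma^2}\Big[(1-C\alpha^{1/4})\frac{d-2}{2d}\alpha-\eps\Big]_+^2\Big).$$
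By enlarging $C$ we may assume that $k\ge n^{2/3}$ is an integer, that $\alpha$ is smaller than a suitable absolute constant, and that $0\le\eps\le\alpha$.

Put $t=qk$, $N=\lceil n/k\rceil$, $\delta=t/(dn)\le\alpha$ and $\kappa=\delta^{3/4}$. Note that $\Delta_t/q=k\frac{d-2}{2d}\alpha$. If $|\C_1|\ge k$, then with conditional probability at least $1/2$ one of the first $N$ seeds lies in $\C_1$, and then $J_t\le N$. So $\prob(|\C_1|\ge k)\le2\prob(J_t\le N)$.

Suppose $J_t\le N$. We claim that
\begin{equation}\label{dev}
dN+\sum_{s\le t}w_s\zeta_s\ge(1-C\alpha^{1/4})\Delta_t
\end{equation}
for one of two predictable sequences with $|w_s|\le1$. If $Y_t+D_t>\Delta_t$, this follows from (\ref{count}) with $w_s=1-v_s$. Otherwise $Y_t+D_t\le\Delta_t\le\kappa t$. Then it follows from (\ref{count}), (\ref{key}) and $Q_t\le Y_t$, with $w_s=1-v_s-(1+\frac\kappa{q-1})g_s$.

We have $\E e^{y(\xi_s-p)}\le\exp(p(1-p)(e^{|y|}-1-|y|))$ for all real $y$, and $p(1-p)\le(1+\eps)\sigma^2/q$. So for $0\le\vartheta\le\alpha$ and either sequence,
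$$\E\exp\Big(\frac\vartheta q\sum_{s\le t}w_s\zeta_s\Big)\le\exp\Big(k\vartheta\eps+\frac{k\sigma^2\vartheta^2}2(1+3\alpha)\Big).$$
Let $a=(1-C\alpha^{1/4})\frac{d-2}{2d}\alpha$ and take $\vartheta=(a-\eps)_+/\sigma^2\le\alpha$. As $\vartheta dN/q\le3$, Markov's inequality bounds the probability of (\ref{dev}) by
$$e^3\exp\Big(-\frac{k(1-3\alpha)}{2\sigma^2}(a-\eps)_+^2\Big)\le e^3\exp\Big(-\frac k{2\sigma^2}\big((1-3\alpha)a-\eps\big)_+^2\Big).$$
This proves (i).

For (ii) we may assume $\eps\ge0$ by monotonicity, and $\alpha\le1$. Choose $c_0\le1$ with $Cc_0^{1/4}\le1/2$, and suppose $\alpha\ge24\eps/c_0$. If $\alpha\le c_0$, then (i) gives the bound $Ce^{-c\alpha^3n}=Ce^{-cA^3}$. If $\alpha>c_0$, apply (i) with $c_0$ in place of $\alpha$. \qed

\section{Exploration process analysis}\label{analysis}

The goal of this section is the following law of large numbers.

\begin{prop}\label{lln}
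Assume (\ref{MF}). Fix $\lambda\in\mathbb R$ and $s_0>0$, and let $\eps=\lambda/r$ and $T=\lfloor s_0qr^2\rfloor$. Then $D_T=\Delta_T+o_P(qr)$.
\end{prop}

We need two lemmas. Let $\Pi$ be the matrix on directed edges with all entries $1/(dn)$, let $\Pt_t=(P^t+P^{t+1})/2$, and let $\|\cdot\|$ denote the Hilbert--Schmidt norm.

\begin{lemma}\label{spectral}
Under (\ref{MF}) there is an even $L=o(r)$ such that, for large $n$,
$$\sum_{t\le L}t\,\tr P^t=o(r^2),\qquad\|\Pt_L-\Pi\|=o(1),$$
and $\tr P^t\le3$ and $\|P^t\|\le3$ for all $t\ge L$.
\end{lemma}

In the second lemma we let particles of generation $j$ be open with a probability $p_j$ depending on $j$, and put $m_j=\prod_{i<j}qp_i$. In a given tree, the expected number of alive particles of generation $j$ at a given position is $m_j/n$.

\begin{lemma}\label{pairs}
Let $\varphi$ be a nonnegative matrix indexed by directed edges, and let $a,i,j\ge0$. Sum over ordered pairs $(u,u')$ of unrelated alive particles of one tree that have exactly $a$ common ancestors and generations $a+i$ and $a+j$. Then
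$$\E\sum\varphi\big(e(u),\overline{e(u')}\big)\le\frac qn\,\frac{m_{a+i}m_{a+j}}{m_a}\,\tr(P^{i+j+1}\varphi).$$
\end{lemma}

\pf{Proof of Lemma \ref{spectral}.} We use the usual block decomposition of $P$ (see \cite{LP}). Let $d=\nu_1\ge\dots\ge\nu_n$ be the adjacency eigenvalues, with orthonormal eigenvectors $\chi_i$ and $\chi_1$ constant. The spaces $V_i$ spanned by $e\mapsto\chi_i(e^-)$ and $e\mapsto\chi_i(e^+)$ are mutually orthogonal and invariant under $P$. On the orthogonal complement of their sum, $P$ is $-1/q$ times edge reversal. On $V_i$ we have $qP^2-\nu_iP+I=0$. Let $\mu_i,\mu_i'$ be the roots of this polynomial, with $|\mu_i|\ge|\mu_i'|$. They are the eigenvalues on $V_i$, except that when $|\nu_i|=d$ the space is a line with eigenvalue $\mu_i=\pm1$.

Call $i$ \emph{slow} if $|\mu_i|\ge0.9$. Since $\mu_i\mu_i'=1/q$, a slow $\mu_i$ is real and $|\mu_i'|\le0.6$. As $P$ is a contraction of $\ell^2$, the two spectral projections on a slow block have bounded norm. On every other block $\|P^t\|\le Ct(0.9)^t$.

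Let $t_0=2\lceil\frac12\log^2n\rceil$. For $t\ge t_0$ we get, up to errors $O(n^{-10})$,
\begin{equation}\label{trace}
\tr P^t=\sum_{i\text{ slow}}\mu_i^t .
\end{equation}
For even $t\ge t_0$ we get, up to the same errors,
$$\tr\Pt_t=1+a_t,\qquad\|\Pt_t-\Pi\|^2\le Ca_t,\qquad\text{where }a_t=\sum_{i\ge2\text{ slow}}\mu_i^t\,\frac{1+\mu_i}2 .$$
Along even $t$, the sequence $a_t$ is nonnegative and nonincreasing. Grouping consecutive terms,
$$\sum_{t\le r}t\,\tr P^t\ge\sum_{t<t_0}t\,\tr P^t+\Big(\frac12-o(1)\Big)r^2+2\sum_{t_0\le t\le r-1,\ t\text{ even}}ta_t .$$
Under (\ref{MF}), both sums on the right are at most $\eta_nr^2$ for some $\eta_n\to0$. Let $L$ be the least even integer above $\max(2t_0,\eta_n^{1/4}r)$. Monotonicity gives $a_L\le C\eta_nr^2/L^2\to0$. All the claims follow, since $\|\Pi\|=1$ and since $0\le P^t,P^{t+1}\le2\Pt_t$ entrywise. \qed

We record a consequence for expanders. Suppose that $|\nu_i|\le(1-c)d$ for all $i\ge2$, except possibly for $\nu_n=-d$. For slow $i$ we have $|\nu_i|=q|\mu_i|+1/|\mu_i|\ge d|\mu_i|$. So by (\ref{trace}), condition (\ref{MF}) is then equivalent to
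\begin{equation}\label{short}
\sum_{t<t_0}t\,\tr P^t=o(n^{2/3}).
\end{equation}
Every graph has $\tr P^t\le Cn/d$, and a graph of girth $g$ has $\tr P^t\le dn\,q^{1-\lfloor g/2\rfloor}$. This verifies the examples in the introduction.

\pf{Proof of Lemma \ref{pairs}.} The parts of $u'$ and $u$ beyond their common stem form a non-backtracking path from $f=\overline{e(u')}$ to $e=e(u)$ with $i+j+1$ steps. There are $q^{i+j+1}P^{i+j+1}(f,e)$ such paths. Each admits at most $q^a$ stems, and a given stem starts at the seed with probability $1/n$. Both particles are alive with probability $q^{-a-i-j}m_{a+i}m_{a+j}/m_a$. \qed

\pf{Proof of Proposition \ref{lln}.} The variable $D_T$ is a function of the seeds and of the i.i.d.\ variables $\xi_1,\dots,\xi_T$. The likelihood ratio of these with respect to their critical law has second moment $(1+\eps^2/(q-1))^T=O(1)$. So we may assume $\eps=0$. Then $m_j=1$, and $M_t=\sum_{s\le t}(1-v_s)\zeta_s$ is a martingale with $\E M_t^2\le qt$.

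Fix a large $K$ and put $h=\lceil K^2r\rceil$. Let $\U$ be the set of alive particles of generation at most $h$ in the first $\lfloor Kr\rfloor$ trees. Let $\tau$ be the minimum of $T$ and the first time $t$ at which $\A_t\not\subset\U$. Implicit constants may depend on $K$ and $s_0$.

\medskip\noindent\emph{Step 1: $\E D_\tau\le\Delta_T+o(qr)$.} A particle $u$ found void by time $\tau$ lies in $\U$, as does its partner $u'$. We distinguish three cases.

(a) They are in the same tree and their generations differ by at most $L+1$. By Lemmas \ref{spectral} and \ref{pairs}, with $\varphi=I$, the expected number of such pairs is at most
$$Kr(h+1)\frac qn\sum_{\ell\le2h+1}\min(\ell,L+2)\tr P^\ell=o(qr).$$

(b) They are in different trees and $u$ has generation at most $L$. Different trees are independent, so the expected number is at most $(Kr)^2(L+1)(h+1)\,dn/n^2=o(qr)$.

(c) Neither (a) nor (b) holds. Then $u$ has generation at least $L+1$. Also $u'$ belongs either to an earlier tree, or to the same tree and a generation more than $L+1$ before that of $u$; here we use that the queue is first-in first-out. So $u'$ was removed before the ancestor $L+1$ generations above $u$, and by Lemma~\ref{partner} it was tested and closed.

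Let $F_s$ be the set of directed edges tested and closed by time $s$. For each $\ell\in\{L,L+1\}$, the number of particles in case (c) is at most the sum over $s\le\tau$ of the number of alive descendants of $u_s$, $\ell$ generations down, whose reversed position lies in $F_{s-1}$. Given $\F_{s-1}$, this summand has mean $\sum_{f\in F_{s-1}}P^\ell(f_s,\bar f)$. Average over the two values of $\ell$, and write $\Pt_L\le\Pi+\varphi$ with $\varphi=|\Pt_L-\Pi|$ entrywise. The expected number in case (c) is then at most
$$\sum_{s\le T}\frac{\E|F_{s-1}|}{dn}+\E\sum_{u,u'\in\U\text{ unrelated}}\varphi\big(e(u),\overline{e(u')}\big).$$
The first sum is at most $\Delta_T$, because $\E|F_s|\le\sigma^2s$. In the second, pairs from different trees contribute at most $(Kr)^2(h+1)^2n^{-2}\,dn\|\varphi\|=o(qr)$. By Lemma~\ref{pairs}, pairs from the same tree contribute
$$O(q/r)\sum_{\ell\le2h+1}\ell\,\tr(P^\ell\varphi).$$
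For $\ell\ge L$ we have $\tr(P^\ell\varphi)\le\|P^\ell\|\|\varphi\|=o(1)$. For $\ell<L$ we have $\tr(P^\ell\varphi)\le\tr(P^\ell\Pt_L)+1\le4$. So this contribution is also $o(qr)$.

\medskip\noindent\emph{Step 2: $\limsup_n\prob(\tau<T)\le C(s_0)/K$.} One of the first $\lfloor Kr\rfloor$ trees reaches depth $h$ with probability at most $C/K$. If this does not occur and $\tau<T$, then at time $\tau$ the queue was refilled from a seed of index above $Kr$. In that case (\ref{count}) gives $d(J_\tau-1)=D_\tau-M_\tau$.

Up to time $T$, a seed is examined only when at most $s_0r^2$ vertices have been discovered. So the expected number of the first $\lfloor Kr\rfloor$ seeds that are skipped by then is at most $Ks_0$. Apart from an event of probability $o(1)$, the present case therefore requires $D_\tau+|M_\tau|\ge dKr/2$. By Step 1, $\E(D_\tau+|M_\tau|)\le C(s_0)qr$ for large $n$, and Markov's inequality applies.

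\medskip\noindent\emph{Step 3: $D_T\ge\Delta_T-o_P(qr)$ on the event $\{\tau=T\}$.} Take $\kappa=r^{-3/4}$. By (\ref{count}) and Doob's inequality, $Y^*=\max_{t\le\tau}(Y_t+D_t)$ has mean $O(qr)$. Optional stopping in (\ref{potential}) gives
$$\E\sum_{s\le\tau}g_s\le\kappa^{-1}\E Y^*=O(qr^{7/4}).$$
Hence the martingale $\sum_{s\le t\wedge\tau}g_s\zeta_s$ has variance $O(q^2r^{7/4})$, and is uniformly $o_P(qr)$.

A particle stays in the queue for at most $Y^*$ steps, and its value of $H$ increases while it waits. Therefore
$$\sum_{t\le\tau}Q_t\le Y^*\Big(\sum_{s\le\tau}(v_s+g_s)+Y_\tau\Big)=O_P(q^2r^{11/4}).$$
Fix $\eta\in(0,1)$. On $\{\tau=T\}$, some $t\in[(1-\eta)T,T]$ has $Q_t=O_P(qr^{3/4})$. For this $t$, the ratio $\delta=t/(dn)$ is of order $1/r$, and whp $Y_t+D_t\le\kappa t$. So (\ref{key}) gives $D_T\ge D_t\ge(1-\eta)^2\Delta_T-o_P(qr)$, and $\eta$ is arbitrary.

\medskip
Since $\Delta_T=O(qr)$, Steps 1 and 3 imply
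$$\E\big[|D_T-\Delta_T|;\ \tau=T\big]\le\Delta_T\,\prob(\tau<T)+o(qr).$$
Now use Step 2 and let $K\to\infty$. \qed

\section{Inside the scaling window}\label{secwindow}

Let $\Xi$ be the point process of pairs (left endpoint, length) of the excursions of $B^\lambda$ above its running minimum. We use two results of Aldous \cite[Lemma 7 and Proposition 15]{A}, which he applies to a process that differs from $B^\lambda$ only by scaling. Point processes converge vaguely on $[0,\infty)\times(0,\infty)$.
\begin{enumerate}
\item[(A1)] Suppose that processes $f_n$ converge in distribution to $B^\lambda$, uniformly on compact intervals. Let $0=s_{n,0}<s_{n,1}<\dots$ be times at which $f_n$ equals its running minimum. Suppose that their supremum tends to infinity with $n$, and that $\max_j(f_n(s_{n,j})-f_n(s_{n,j+1}))\to0$. Then the pairs $(s_{n,j},s_{n,j+1}-s_{n,j})$ converge in distribution to $\Xi$.
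\item[(A2)] Suppose that random masses are listed in size-biased order, and that the pairs (total preceding mass, mass) converge in distribution to $\Xi$. Then the ranked masses converge in distribution in $\ell^2$ to $(|\gamma_j|)_{j\ge1}$.
\end{enumerate}

\pf{Proof of Theorem \ref{window}.} Let $X_t=Y_t-dJ_t$. By (\ref{count}),
$$X_t=\sum_{s\le t}(1-v_s)(\zeta_s-\eps)+\eps(t-D_t)-D_t .$$
The sum is a martingale with increments bounded by $q$ and predictable quadratic variation $q^2p(1-p)(t-D_t)$. Since $D_t$ is monotone, Proposition~\ref{lln} gives
$$\frac{D_{\lfloor sqr^2\rfloor}}{qr}-\frac{d(n)-2}{2d(n)}s^2\longrightarrow0$$
in probability, uniformly for bounded $s$. The martingale functional central limit theorem now shows that $f_n(s)=X_{sqr^2}/(qr)$, linearly interpolated, converges to $B^\lambda$.

The $j$-th component is completed when $X$ first hits $-dj$, and $d/(qr)\to0$. So (A1) applies to the completion times. A component with $k$ vertices takes $qk+1$ steps, and only $O_P(r)$ components are started in the first $sqr^2$ steps. Hence the component sizes divided by $r^2$ satisfy the hypothesis of (A2). \qed

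\section{Below the scaling window}\label{secbelow}

In this section and the next we also explore from a single seed, treating a given set $S_0$ as already discovered. If the seed is in $S_0$, nothing is explored. A node of $\T$ is \emph{lost} if the seed is in $S_0$, or if the node or one of its ancestors is void. The other nodes are \emph{found}. They are located at distinct vertices, all connected to the seed.

\begin{lemma}\label{lost}
Assume (\ref{MF}) and let $n$ be large. Let $\eps\ge0$ and $R\ge0$, and put $p_j=(1+\eps)/q$ for $j<R$ and $p_j=1/q$ for $j\ge R$. For $t\le r/2$, the expected number of lost nodes at depth $t$ is at most
$$Cm_t\Big(\frac{(t+1)|S_0|}n+\frac1r\sum_{a<t}\frac{m_R}{m_a}\Big).$$
\end{lemma}

\pf{Proof.} The expected number of nodes at depth $t$ is at most $\frac32m_t$, and each of the $t+1$ vertices on an ancestral line is uniform. This accounts for the lines that meet $S_0$.

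On the line of any other lost node there is a void particle $u$ with a partner $u'$, and their generations satisfy $a+i\le t-1$ and $a+j\le t$. Given that these unrelated particles are alive, the expected number of nodes at depth $t$ whose line contains $u$ is $m_t/(qm_{a+i})$. Since $m_{a+j}\le m_R$, Lemma~\ref{pairs} bounds the total by
$$\frac{m_t}n\sum_{a<t}\frac{m_R}{m_a}\sum_{\ell\le2t}\ell\,\tr P^\ell .$$
The last sum is at most $r^2$ by (\ref{MF}). \qed

The next proposition applies on both sides of the window.

\begin{prop}\label{many}
Assume (\ref{MF}), $\eps\to0$ and $\Lambda\to\infty$. For fixed $\ell$ and $\eta\in(0,\frac1{10})$, whp $G_p$ has at least $\ell$ components with sizes in $[(1-3\eta)\psi,\psi]$.
\end{prop}

\pf{Proof.} Put $k=\lfloor(1-\eta)\psi\rfloor$, $N=\lfloor|\eps|^{-1}\Lambda^{1-\eta/2}\rfloor$ and $\beta=\Lambda^{-\eta/4}$. Note that $\eps^2k\to\infty$ and $k=o(r^2)$.

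We make $N$ attempts. Attempt $i$ explores from $x_i$, with the set $S$ of all previously discovered vertices in the role of $S_0$. It is abandoned if it finds $k+1$ vertices, and then the positions of the particles left in its queue are added to a set $\B$.

By Lemma~\ref{tree}, an attempt finds on average at most $\E\min(|\T|,k+1)\le C|\eps|k$ vertices, so it takes on average at most $Cq|\eps|k$ steps. By optional stopping as in (\ref{count}), it adds on average at most $d+Cq\eps^2k\le Cq\eps^2k$ edges to $\B$. Markov's inequality shows that whp, throughout the $N$ attempts,
\begin{equation}\label{small}
|S|\le\beta n/\sqrt k,\qquad|\B|\le\beta qn/k .
\end{equation}

Call attempt $i$ \emph{successful} if $(1-\eta)k\le|\T_i|\le k$, at most $\eta k$ nodes are lost, and at most $\sqrt\beta\,q$ edges of $\B$ point to locations of nodes of $\T_i$. Condition on a past satisfying (\ref{small}), and suppose first that $\T_i$ is critical. By Lemma~\ref{tree}(i) there is $K=K(\eta)$ such that, with probability at least $c(\eta)k^{-1/2}$, the tree has the required size and has depth less than $h=K\sqrt k$. By Lemma~\ref{lost}, the expected number of lost nodes of depth less than $h$ is at most
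$$Ch^2\Big(\frac{|S|}n+\frac1r\Big)=o(\sqrt k).$$
The expected number of edges of $\B$ pointing to nodes of depth less than $h$ is at most $Ch|\B|/n\le CK\beta q/\sqrt k$. So each of the last two requirements fails among these nodes with probability $o(k^{-1/2})$, and the attempt succeeds with probability at least $c(\eta)k^{-1/2}/2$.

Given the past, success depends only on the seed and on a tree with at most $k$ nodes. By Lemma~\ref{tree}(ii), its probability at the actual value of $p$ is at least
$$c(\eta)k^{-1/2}e^{-(1+o(1))\eps^2k/(2\sigma^2)}\ge|\eps|\Lambda^{-1+\eta-o(1)} .$$
Multiplied by $N$, this tends to infinity. So whp there are at least $\ell$ successes.

A successful attempt finds a connected set whose size is in $[(1-2\eta)k,k]$. Every edge leaving this set has been tested and closed, except for at most $\sqrt\beta\,q$ edges of $\B$, which are never tested. For the first $\ell$ successes, all these edges are absent from $G_p$ with conditional probability at least $1-\ell pq\sqrt\beta\to1$. The $\ell$ sets are then distinct components. \qed

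\pf{Proof of Theorem \ref{below}.} The lower bound is Proposition~\ref{many}. The upper bound is the first moment argument of \cite{NP}. For $k=(1+\eta)\psi$, Lemma~\ref{tree} gives
$$\prob(|\C_1|\ge k)\le\frac nk\prob(|\T|\ge k)\le Cnk^{-3/2}\Lambda^{-(1+\eta)(1-o(1))},$$
and this tends to zero because $nk^{-3/2}\le C\Lambda$. \qed

\section{Above the scaling window}\label{secabove}

We show that almost every vertex whose tree survives is connected to a large \emph{critical} component. Theorem~\ref{window} then shows that these components have all merged. Couple the graphs $G_p$ monotonically by uniform labels on the edges. For $\delta>0$, let $\Gamma_\delta$ be the set of vertices connected in $G_p$ to a component of $G_{p_c}$ with at least $\delta r^2$ vertices.

\begin{lemma}\label{reach}
Under the assumptions of Theorem~\ref{above}, for each $\eta>0$ there is $\delta>0$ such that $\E|\Gamma_\delta|\ge(1-\eta)\theta n$ for large $n$.
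\end{lemma}

\pf{Proof.} Let $k=\delta r^2$, so that $\eps\sqrt k\to\infty$. Let $M$ be a large constant and let $R$ be the least integer with $(1+\eps)^R\ge M\eps\sqrt k$. Then $R=o(\sqrt k)$. We use the probabilities $p_j$ of Lemma~\ref{lost}, with $S_0=\emptyset$. More precisely, each particle carries a uniform label, is open if that label is at most $p_j$, and passes the label to its edge when tested.

Call a node at depth $R$ \emph{rich} if its subtree has at least $2k$ nodes within $h=\lceil K\sqrt k\rceil$ levels. The critical tree $\T$ is contained in the union of two copies of such a subtree. So by Lemma~\ref{tree}(i), there are absolute constants $K$ and $c_1$ for which a node at depth $R$ is rich with probability at least $\pi_0=c_1k^{-1/2}$.

Define $\pi_{j+1}=1-(1-p\pi_j)^q$. Since $\pi_0$ lies below the positive fixed point of this recursion, $\pi_j=O(\eps)$ for all $j$. The inequality $\pi_{j+1}\ge(1+\eps)\pi_j\big(1-\frac12\sigma^2(1+\eps)\pi_j\big)$ then gives
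$$\frac1{\pi_{j+1}}\le\frac1{(1+\eps)\pi_j}+\frac{\sigma^2}2(1+O(\eps)),\qquad\text{so}\qquad\frac\eps{\pi_{R-1}}\le\frac2{c_1M}+\frac{\sigma^2}2+o(1).$$
If $M=M(\eta)$ is large, a rich node therefore exists with probability at least
$$1-(1-p\pi_{R-1})^d\ge(1-\eta/2)\theta .$$

Suppose that there is a rich node and that fewer than $k$ nodes with depth in $[R,R+h]$ are lost. Then at least $k$ nodes of its subtree are found. They lie in one component of $G_{p_c}$, which is connected to the seed in $G_p$. Hence the seed is in $\Gamma_\delta$.

For small $\delta$ we have $R+h\le r/2$. As $m_R\le2M\eps\sqrt k$, Lemma~\ref{lost} bounds the expected number of lost nodes at these depths by
$$\frac{Chm_R}r\Big(h+\frac{m_R}\eps\Big)\le CM^2\sqrt\delta\,\eps k .$$
So at least $k$ are lost with probability at most $CM^2\sqrt\delta\,\eps$. This is less than $\eta\theta/2$ for small $\delta$. \qed

\pf{Proof of Theorem \ref{above}.} Passing to subsequences, we may assume that $d(n)$ converges in $[3,\infty]$. Theorem~\ref{general}(i) gives $\prob(|\C_1|\ge(1+\eta)\theta n)\to0$ for each $\eta>0$. With the tail bound in Theorem~\ref{general}(ii), this yields
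\begin{equation}\label{upperL2}
\big\|(|\C_1|-\theta n)_+\big\|_2=o(\eps n).
\end{equation}

Fix $\eta$ and take $\delta$ from Lemma~\ref{reach}. Let $Z\ge|\Gamma_\delta|$ be the number of vertices in components of $G_p$ of size at least $\delta r^2$. Lemma~\ref{tree}(iii) gives $\E Z\le(1+o(1))\theta n$. Applying the BK inequality to pairs of vertices in different components, as in \cite{BCHSS}, we get $\E Z^2\le\E[|\C_1|Z]+(\E Z)^2$. Hence $\|Z\|_2=O(\eps n)$.

As $\lambda\to\infty$, the length $|\gamma_2|$ tends to $0$ in probability. Indeed, for $d=\infty$ this follows from \cite{A} and the fact that the second largest Erd\H{o}s--R\'enyi component is $o_P(n^{2/3})$ above the window \cite{L}; the other cases follow by scaling. For each fixed $\lambda>0$ we eventually have $p\ge p':=(1+\lambda/r)/q$. If the second largest component of $G_{p'}$ is smaller than $\delta r^2$, then $\Gamma_\delta$ lies in a single component of $G_p$. Applying Theorem~\ref{window} and letting $\lambda\to\infty$, we conclude that $|\Gamma_\delta|\le|\C_1|$ whp. By Cauchy--Schwarz,
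$$\E|\C_1|\ge\E|\Gamma_\delta|-\|Z\|_2\,\prob(|\Gamma_\delta|>|\C_1|)^{1/2}\ge(1-\eta-o(1))\theta n .$$
As $\eta$ is arbitrary, this and (\ref{upperL2}) show that $|\C_1|/(\theta n)\to1$ in $L^1$.

Finally, $|\C_1|+|\C_2|\le Z+2\delta r^2$, so $\E|\C_2|=o(\eps n)$. The lower bound on $|\C_\ell|$ is Proposition~\ref{many}. \qed

\section{The random regular graph}\label{secrandom}

Now let $G$ be uniformly random. We use a standard switching estimate, close to one in \cite{JP}.

\begin{lemma}\label{switch}
Let $F$ be a graph on a set $S$ of at most $n/10$ vertices with $\prob(F\subset G)>0$, and let $x,y\in S$ be distinct and non-adjacent in $F$. Then $\prob(xy\in G\mid F\subset G)\le4d/n$.
\end{lemma}

\pf{Proof.} We may assume $d\le n/4$. A graph containing $F$ and $xy$ has at least $dn-2d|S|-2d^2\ge dn/4$ directed edges $(a,b)$ with $a,b\notin S$, $a\not\sim x$ and $b\not\sim y$. Replacing $xy$ and $ab$ by $xa$ and $yb$ gives another simple $d$-regular graph containing $F$. Each graph arises in at most $d^2$ ways. \qed

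\pf{Proof of Theorem \ref{random}.} Let $\nu=\max_{i\ge2}|\nu_i|$. Whp $\nu\le2\sqrt{d-1}+o(1)$ for fixed $d$ \cite{F}, and $\nu=O(\sqrt d)$ both for $d\le n^{2/3}$ \cite{CGJ} and for $n^{2/3}\le d\le n/2$ \cite{TY}. For $d>n/2$, taking complements gives $\nu=O(\sqrt n)$ whp. By a subsequence argument, $\nu\le0.95d$ whp for every sequence $d(n)$.

The quantity $q^t\tr P^t$ is at most the number of closed non-backtracking walks of length $t$. Such a walk begins with a self-avoiding path of $j<t$ edges, followed by a further edge back to that path. There are at most $ndq^{j-1}$ such paths, so Lemma~\ref{switch} gives, for $t<t_0$,
$$\E\tr P^t\le q^{-t}\sum_{j<t}ndq^{j-1}\cdot\frac{4dj}n\cdot q^{t-j-1}\le5t^2 .$$
Thus the sum in (\ref{short}) has mean $O(\log^8n)$. Let $\mathcal G_n$ consist of the graphs for which this sum is at most $\sqrt n$ and $\nu\le0.95d$. These sets have the required properties.

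It remains to bound $|\C_2|$ above the window. Fix a small $\eta>0$ and let $k=(1+\eta)\psi$. Since $|\C_2|=o_P(\eps n)$, it suffices to find $c_2>0$ such that whp no component has size in $[k,c_2\eps n]$. For a set $U$ that is connected in $G$, let $\ex(U)$ be the number of edges of $G$ inside $U$ minus $|U|-1$. Call $U$ \emph{sparse} if $\ex(U)\le\gamma\eps d|U|$, where $\gamma=\gamma(\eta)>0$ is small.

First consider sparse components, in any fixed graph. The exploration of a component $U$ with $j$ vertices makes $j-1$ open tests and $(d-2)j+2-D$ closed tests, where $D\le2\ex(U)$ is the number of void particles. Its probability is therefore its critical probability multiplied by the factor in Lemma~\ref{tree}(ii) and by $(1-\frac\eps{d-2})^{-D}\le e^{C\gamma\eps^2j}$. For $j\ge k$ and small $\gamma$, the product of the two factors is at most $C\Lambda^{-1-\eta/2}$. At criticality a given vertex lies in a component of size at least $k$ with probability at most $Ck^{-1/2}$. So the expected number of sparse components of size at least $k$ is at most $Cnk^{-3/2}\Lambda^{-1-\eta/2}\to0$.

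Any other component with $j$ vertices has an open spanning tree $F$, and its $(d-2)j+2-2\ex(F)$ boundary edges are closed; here $\ex(F)$ refers to the vertex set of $F$. Since $(1-p)^{-2}\le9$ for large $n$, the expected number of these components is at most
$$e^{-\gamma\eps dj}\,\E\sum_{F\subset G}p^{j-1}(1-p)^{(d-2)j+2}(9e)^{\ex(F)},$$
where $F$ ranges over trees with $j$ vertices. By Lemma~\ref{switch}, given $F\subset G$, any $m$ further pairs of vertices of $F$ are all edges with probability at most $(4d/n)^m$. Expanding binomially,
$$\E\big[(9e)^{\ex(F)}\mid F\subset G\big]\le e^{Cdj^2/n}.$$
Distinct subtrees of $G$ containing a given vertex lift to distinct subtrees of the covering tree. Hence $\sum_{F\subset G}p^{j-1}(1-p)^{(d-2)j+2}\le n$ for every $G$.

For $j\le c_2\eps n$ with $c_2=c_2(\gamma)$ small, the expected number is thus at most $ne^{-\gamma\eps j}$. Summing over $j\ge k$ and using $\eps k\ge\eps^{-1}\log\Lambda$ gives at most $C\gamma^{-1}\eps^{-4}\Lambda^{1-\gamma/\eps}$, which tends to zero. \qed

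\section{Concluding remarks}\label{remarks}

\begin{itemize}
\item Condition (\ref{MF}) is not necessary for Theorem~\ref{window}. For fixed $d$, adding a disjoint copy of $K_{d+1}$ destroys the condition but not the conclusion. We expect that it is necessary for transitive graphs, but we have not proved this.

\item Our method applies when the window is centered at $\frac1{d-1}$. It does not cover graphs with a shifted window, such as the hypercube, nor the metric space limits of \cite{BBN}.

\item Above the window we have the upper bound $|\C_2|\le(1+o(1))\psi$ only for random graphs. A deterministic version may need a stronger hypothesis: at fixed supercritical $p$, expanders of large girth can have a polynomially large second component \cite{KLS}.

\item Theorem~\ref{general} identifies the exponent but not the prefactor $A^{-3/2}$ of \cite{DR}. It would be interesting to know whether $n^{-2/3}|\C_1|$ is asymptotically stochastically dominated by $|\gamma_1|$ on every sequence of $d$-regular graphs.
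\end{itemize}

\end{document}
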